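\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\UU}{\mathcal U_N}
\newcommand{\OPN}{\operatorname{Op}_N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cont}{\operatorname{cont}}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum unique ergodicity for driven cat maps]
{Quantum unique ergodicity without desymmetrization for driven cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equidistribution of all eigenfunctions of an explicit quantum map has been
known when the classical map is uniquely ergodic. For cat maps it is false,
unless one selects either the eigenfunctions or the values of Planck's
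constant. We exhibit a piecewise affine symplectic map of the four-torus, a cat
map driven by an irrational rotation, which needs no such selection. It is
ergodic, has positive entropy, is uniformly hyperbolic along the fibres and has
infinitely many invariant tori. Nevertheless all of its eigenfunctions become
uniformly distributed as the inverse Planck constant tends to infinity through
all integers. The proof uses the failure of observables to commute beyond the
Ehrenfest time.
\end{abstract}

\maketitle

\section{Introduction}

When a classical system is ergodic, most diagonal matrix elements of a smooth
observable approach its mean value \cite{Sh,CdV,Ze}. Quantum unique ergodicity
(QUE) is the assertion that all of them do. Rudnick and Sarnak conjectured it
for negatively curved manifolds \cite{RS}. The difficulty is that a hyperbolic
system has many invariant measures on which eigenfunctions might concentrate.

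Kurlberg and Rudnick begin their study of the fluctuations of matrix elements
\cite{KR05} by pointing out how little is known about this. For the cat map
they had proved equidistribution of Hecke eigenfunctions \cite{KR00}, and the
later theorems for arithmetic surfaces \cite{Li,HS} also concern Hecke
eigenfunctions. For arbitrary eigenfunctions of a cat map, equidistribution
holds for almost all values $N$ of the inverse Planck constant
\cite{KR01,Bo,KORS}, but in dimension two it fails for certain $N$
\cite{FNdB}. Entropy and support theorems \cite{An,DJ} constrain the possible
limits without determining them; see the survey \cite{No}. One can also obtain
QUE by perturbing the quantum operator at random \cite{CG}. The explicit maps
for which QUE is known without any selection, those of Marklof and Rudnick
\cite{MR} and Rosenzweig \cite{Ro}, are uniquely ergodic, so that there is no
other limit to exclude.

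In this paper we prove QUE, for every eigenfunction and every $N$, for an
explicit map with a positive Lyapunov exponent and infinitely many ergodic
invariant measures. To our knowledge it is the first such example.

The map is as follows. Let $\alpha$ have bounded partial quotients and let
$1,\alpha,\beta$ be linearly independent over $\Q$, for instance
$\alpha=\sqrt2$, $\beta=\sqrt3$. We represent points $\theta$ of $\T=\R/\Z$ by
numbers in $(0,1]$. On $\T^4=\T^2\times\T^2$ put
\begin{equation}\label{map}
\Phi(p,\theta;x)=(p+\beta,\ \theta+\alpha;\ M(\theta)x).
\end{equation}
To define the \emph{drive} $M:\T\to SL(2,\Z)$, set
$$
S(m)=\begin{pmatrix}2m&-1\\1&0\end{pmatrix},\qquad
d(m)=3+\lfloor\log\log\log(m+16)\rfloor ,
$$
and
\begin{equation}\label{drive}
M(\theta)=S(m)^{d(m)},\qquad m=m(\theta):=\lfloor e^{1/\sqrt\theta}\rfloor .
\end{equation}
Thus the second torus carries a linear kicked rotor whose kicks depend
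quasi-periodically on time.

\begin{prop}\label{prop:classical}
For the drive \eqref{drive}, the map $\Phi$ is ergodic for Lebesgue measure and
has positive entropy. It expands a fixed cone in the fibres by a factor of at
least $27$, and its Lyapunov exponents are finite. For every $q\geq1$ the union
of tori $\T^2\times(q^{-1}\Z/\Z)^2$ carries an invariant probability measure.
\end{prop}

Only the form of $M$ near $\theta=0$ matters for the quantum problem. Let
$\Gamma$ be the group of matrices
$(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in SL(2,\Z)$ with $ab$ and $cd$
even; it contains every $S(m)$. Call $M:\T\to\Gamma$ \emph{admissible} if it is
given by \eqref{drive} on some interval $(0,\theta^*]$, and is a step function
with finitely many steps on $(\theta^*,1]$.

The states of the quantum system form the space $\HN\otimes\HN$, where
$\HN=L^2(\Z/N\Z)$. We quantize the translation as in \cite{MR} and the
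matrices as in \cite{HB,KR00}. This gives a unitary operator $\UU$, written out
in section~\ref{sec:background}. Our main result is:

\begin{thm}\label{thm:main}
Let $M$ be admissible and $f\in C^\infty(\T^4)$. As $N\to\infty$ through all
integers,
$$
\max_\psi\Big|\langle\OPN(f)\psi,\psi\rangle-\int_{\T^4}f\Big|\to0,
$$
the maximum being over all normalized eigenfunctions of $\UU$. For any fixed
$\delta>0$, the same holds with the maximum over all unit vectors $\psi$ such
that
\begin{equation}\label{quasi}
\|\UU\psi-\lambda\psi\|\leq N^{-\delta}\quad\text{for some }|\lambda|=1 .
\end{equation}
\end{thm}

By the last assertion, QUE also holds for every other quantization which is
within $N^{-\delta}$ of $\UU$ in norm. If $M$ is a constant hyperbolic matrix
$A$, then $\UU$ is a tensor product and the scars of \cite{FNdB} violate QUE.
Since an admissible drive may equal $A$ on $(\theta^*,1]$, these scars can be
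removed by altering the map at a set of times of arbitrarily small density.

We stress what is not proved. The map $\Phi$ is not Anosov: it has a rotation as
a factor, it is discontinuous, and its derivative is unbounded. The drive was
designed for the proof. Nor do we determine the size or the distribution of the
fluctuations, which are the subject of \cite{KR05}.

The idea of the proof is that operators which are far from commuting cannot all
have a large expectation in one state. An observable and its time translates
have the same expectation in an eigenstate. They nearly commute up to the
Ehrenfest time, of order $\log N$, but we show that at suitable times of order
$\log^2N$ their commutators behave like random phases. The principle is not
new. Narnhofer and Thirring \cite{NT} used it to show that a cat map has a
unique invariant state on almost every irrational rotation algebra, and related
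norm bounds occur for fermionic Hamiltonians \cite{HO}. The task here is to make
it work at every integer $N$, with no parameter to average over.

\section{Background}\label{sec:background}

We write $e(z)=e^{2\pi iz}$, and $\|z\|$ for the distance from a real number $z$
to $\Z$. For an integer vector $u$, $\cont(u)$ is the greatest common divisor of
its entries. We use counting measure on $\Z/N\Z$.

\subsection{Observables}
For a row vector $n\in\Z^2$ define a unitary operator on $\HN$ by
$$
(T_N(n)\phi)(Q)=e^{i\pi n_1n_2/N}e(n_2Q/N)\,\phi(Q+n_1).
$$
With $\omega(n,n')=n_1n_2'-n_2n_1'$ one has
\begin{equation}\label{comm}
T_N(n)T_N(n')=e\big(\omega(n,n')/N\big)\,T_N(n')T_N(n).
\end{equation}
The character $e(k_1p+k_2\theta+nx)$ of $\T^4$ is quantized by
$T_N(k,n)=T_N(k)\otimes T_N(n)$, and
$\OPN(f)=\sum\widehat f(k,n)T_N(k,n)$.

\subsection{Quantum dynamics}
For each $A\in\Gamma$ there is a unitary operator $U_N(A)$ on $\HN$ with
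\begin{equation}\label{egorov}
U_N(A)^{-1}T_N(n)U_N(A)=T_N(nA)\qquad(n\in\Z^2),
\end{equation}
see \cite{HB,KR00}. It is unique up to a phase, which we fix arbitrarily.

Choose integers $a,b$ such that $\alpha_N=a/N$ and $\beta_N=b/N$ are within
$1/N$ of $\alpha$ and $\beta$. View $\psi\in\HN\otimes\HN$ as a function from
$\Z/N\Z$ to $\HN$, and define
$$
\UU=(T_N(-a,b)\otimes I)\,\mathcal C,\qquad
(\mathcal C\psi)(Q)=U_N\big(M(Q/N)\big)\psi(Q).
$$

For $\theta\in\T$ let $\theta_s\in(0,1]$ represent $\theta+s\alpha_N$, and put
\begin{align*}
M_t(\theta)&=M(\theta_{t-1})\cdots M(\theta_0),\\
\mathcal C_t(\theta)&=U_N(M(\theta_{t-1}))\cdots U_N(M(\theta_0)).
\end{align*}
Then $\UU^t$ consists of applying $\mathcal C_t(Q/N)$ to $\psi(Q)$, followed by
$T_N(-a,b)^t\otimes I$. In particular
\begin{equation}\label{transport}
\|(\UU^t\psi)(Q+ta)\|=\|\psi(Q)\| .
\end{equation}
Using \eqref{comm} we also obtain
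\begin{multline}\label{heis}
\big(\UU^{-t}T_N(k,n)\UU^t\psi\big)(Q)\\
=e(t\gamma_N)\,\zeta(Q)\;
\mathcal C_t\big(\tfrac QN\big)^{-1}T_N(n)\,
\mathcal C_t\big(\tfrac{Q+k_1}N\big)\,\psi(Q+k_1),
\end{multline}
where $\gamma_N=k_1\beta_N+k_2\alpha_N$ and
$\zeta(Q)=e^{i\pi k_1k_2/N}e(k_2Q/N)$. If the orbits of $Q/N$ and $(Q+k_1)/N$
meet the same matrices up to time $t$, then by \eqref{egorov} the product of the
three operators in \eqref{heis} is $T_N(nM_t(Q/N))$. This is Egorov's theorem
for $\Phi$, and it is not limited to the Ehrenfest time.

\subsection{The rotation}
As $\alpha$ has bounded partial quotients, there is a constant $C\geq1$ such
that, for $N$ large, $1\leq t\leq N^{1/3}$ and all $\theta$,
\begin{equation}\label{dioph}
\|t\alpha_N\|\geq\frac1{Ct},\qquad \min_{0\leq s<t}\theta_s\leq\frac Ct .
\end{equation}
Indeed, the gaps between $t$ consecutive multiples of $\alpha$ are all of order
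$1/t$, and replacing $\alpha$ by $\alpha_N$ moves these points by at most
$t/N=o(1/t)$.

\subsection{Proof of Proposition~\ref{prop:classical}}
Here $m(\theta)\geq2$. The matrix $S(m)$ sends the column $(v_1,v_2)$ to
$(2mv_1-v_2,v_1)$. So it preserves the cone $|v_2|\leq|v_1|$ and multiplies
$|v_1|$ there by at least $3$. As $d(m)\geq3$, this gives the expansion. The
exponents are finite because $\log\|M(\theta)\|\ll\theta^{-2/3}$. Each
$M(\theta)$ permutes $(q^{-1}\Z/\Z)^2$, which gives the invariant measures.

On rows, $S(m)$ sends $(u_1,u_2)$ to $(2mu_1+u_2,-u_1)$. As long as
$|u_1|<|u_2|$, the second entry decreases strictly in absolute value. A nonzero
integer row therefore reaches the cone $|u_1|\geq|u_2|$, after which it grows.
Hence for $n\neq0$ and every $\theta'$,
$$
nM(\theta'-\alpha)\cdots M(\theta'-t\alpha)\to\infty\qquad(t\to\infty).
$$
If $g$ is a character of $\T^4$ with fibre frequency $n$, the left side is the
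fibre frequency of $g\circ\Phi^t$ at $\theta=\theta'-t\alpha$. So
$g\circ\Phi^t\to0$ weakly. An invariant $L^2$ function is then independent of
$x$, and is constant because the translation is ergodic.

For the entropy let $X_t=\cos(2\pi x_1)\circ\Phi^t$. By the cone condition, the
first entry of the fibre frequency of $X_t$ grows by a factor of at least $27$
at each step. Thus any product of distinct $X_t$ has mean zero. Since
$e^{X/2}\leq\cosh\frac12+X\sinh\frac12$ for $|X|\leq1$, for any signs
$\epsilon_t$ the set $\{\sum_{t<L}\epsilon_tX_t\geq L/2\}$ has measure at most
$(\cosh\frac12)^Le^{-L/4}\leq e^{-L/8}$. By the ergodic theorem
$E=\{\sum_{t<L}|X_t|\geq L/2\}$ has measure tending to $1$, as $2/\pi>1/2$.
Each atom of the partition by the signs of $X_0,\dots,X_{L-1}$ meets $E$ in
measure at most $e^{-L/8}$. So the entropy is at least $1/8$.\qed

\section{Ergodic averaging}\label{sec:averaging}

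Our first lemma bounds the norm of an average of operators by the fourth moment
of their matrix of commutators. The dimension of the space does not enter.

\begin{lem}\label{lem:comm}
Let $W_1,\dots,W_K$ be unitary operators with $W_iW_j=z_{ij}W_jW_i$ for scalars
$z_{ij}$, and let $Z=(z_{ij})$. Then
$$
\Big\|\frac1K\sum_{i=1}^KW_i\Big\|^8\leq\frac{\tr Z^4}{K^4}\leq1 .
$$
\end{lem}

\begin{proof}
The matrix $Z$ is Hermitian with entries of modulus one, and
$W_j^*W_i=z_{ij}W_iW_j^*$. For a unit vector $\phi$ we get
$$
\Big\|\sum_iW_i\phi\Big\|^2
=\sum_{i,j}z_{ij}\langle W_j^*\phi,W_i^*\phi\rangle
\leq\|Z\|\sum_j\|W_j^*\phi\|^2=K\|Z\| .
$$
Now use $\|Z\|^4\leq\tr Z^4\leq K^4$.
\end{proof}

The second lemma says that $\psi$ is uniformly distributed in the variable
$\theta$ down to a polynomially small scale. From now on we assume, as we may,
that $\delta\leq1/2$.

\begin{lem}\label{lem:base}
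Let $h:\T\to[0,1]$ be a step function with at most $N^{\delta/4}$ steps, and
let $\psi$ be a unit vector satisfying \eqref{quasi}. Then
$$
\sum_{Q\bmod N}h(Q/N)\|\psi(Q)\|^2=\int_\T h+O(N^{-\delta/4}).
$$
\end{lem}

\begin{proof}
Put $\mu(Q)=\|\psi(Q)\|^2$. Since
$\|\UU^t\psi-\lambda^t\psi\|\leq tN^{-\delta}$, \eqref{transport} gives
$\sum_Q|\mu(Q+ta)-\mu(Q)|\leq2tN^{-\delta}$. Choose a convergent $H'/H$ of
$\alpha$ with $H\asymp N^{\delta/2}$. At a cost of $O(N^{-\delta/2})$ we may
replace $h(Q/N)$ by $H^{-1}\sum_{0\leq t<H}h(Q/N+t\alpha_N)$. For these $t$ we
have $|t\alpha_N-tH'/H|\leq2/H$, and the points $tH'/H$ are equally spaced
modulo one. So any interval $J$ contains $H|J|+O(1)$ of the points
$Q/N+t\alpha_N$, and the average is $\int h+O(N^{\delta/4}/H)$.
\end{proof}

\section{Exponential sums}\label{sec:sums}

As a function of a single kick, a commutator will turn out to be a polynomial.
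Its coefficients involve all the other kicks, and we know nothing about their
residues modulo $N$ beyond what the next lemma provides.

\subsection{The polynomial attached to a kick}

\begin{lem}\label{lem:cheb}
Let $u$ be a nonzero integer row, $v$ a nonzero integer column, and $d\geq2$.
Then $uS(m)^dv=\sum_{j\leq d}p_jm^j$ with integers $p_j$, and
$\gcd(p_d,p_{d-1},p_{d-2})$ divides $2^d\cont(u)\cont(v)$.
\end{lem}

\begin{proof}
We may assume that $u$ and $v$ are primitive. Put $\xi=2m$, $V_0=1$, $V_1=\xi$
and $V_{j+1}=\xi V_j-V_{j-1}$, so that $V_j\in\Z[\xi]$ is monic of degree $j$.
By induction
$S(m)^d=(\begin{smallmatrix}V_d&-V_{d-1}\\V_{d-1}&-V_{d-2}\end{smallmatrix})$.
Hence
$$
uS(m)^dv=u_1v_1V_d+(u_2v_1-u_1v_2)V_{d-1}-u_2v_2V_{d-2}.
$$
The three multipliers are the coefficients of $(u_1+u_2z)(v_1-v_2z)$, and so
have no common factor by Gauss' lemma. The coefficients of
$\xi^d,\xi^{d-1},\xi^{d-2}$ arise from them by a unitriangular integer matrix,
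and have no common factor either. Substituting $\xi=2m$ gives the claim.
\end{proof}

For the rest of the paper put $D=d(N)$. Then $D\to\infty$ and
$D\leq\log\log\log N+4$ for large $N$.

\subsection{Large common factors with $N$}

\begin{lem}\label{lem:gcd}
Fix $g\geq1$. Let $P\in\Z[m]$ be nonzero, of degree at most $D$, and suppose
that the greatest common divisor of its coefficients is at most $2^Dg$. If $N$
is large, then among any $D^2$ consecutive integers $m$ at most $D$ satisfy
$$
\gcd(P(m),N)\geq N^{1-1/(4D)} .
$$
\end{lem}

\begin{proof}
Suppose that there are $D+1$ of them, $m_0,\dots,m_D$. Write
$\gcd(P(m_j),N)=N/q_j$. Then $N'=N/\operatorname{lcm}(q_0,\dots,q_D)$ divides
every $P(m_j)$, and $N'\geq N^{1-(D+1)/(4D)}\geq N^{1/2}$. By Cramer's rule,
$N'$ divides the product of each coefficient of $P$ with the Vandermonde
determinant of the $m_j$. Thus $N'\leq2^DgD^{D(D+1)}=N^{o(1)}$, a
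contradiction.
\end{proof}

\subsection{A Weyl sum of growing degree}

\begin{lem}\label{lem:weyl}
Fix $0<c<1$ and let $R=\lfloor N^c\rfloor$. Let $d\in\{D-1,D\}$ and let
$P(m)=\sum_{j\leq d}p_jm^j\in\Z[m]$ satisfy
$$
\gcd(p_d,p_{d-1},p_{d-2},N)\leq N^{1-1/(5D)} .
$$
Then the sum of $e(P(m)/N)$ over any $R$ consecutive integers is $o(R)$ as
$N\to\infty$, uniformly in $P$ and in the range of summation.
\end{lem}

\begin{proof}
Let $q_j$ be the denominator of $p_j/N$ in lowest terms. By assumption
$q_dq_{d-1}q_{d-2}\geq N^{1/(5D)}$. Put
$$
\eta_d=D^{-6},\qquad\eta_{d-1}=D^{-4},\qquad\eta_{d-2}=D^{-2}.
$$
Their sum is less than $1/(5D)$ for large $N$. So there is a largest
$\nu\in\{d-2,d-1,d\}$ with $q_\nu\geq N^{\eta_\nu}$. The number
$w=\prod_{\nu<j\leq d}q_j$ is at most $N^{2\eta_\nu/D^2}$, and therefore
$w^\nu\leq N^{\eta_\nu/2}$.

Split the sum into progressions $m=m_0+wl$. Each has length $L$ with
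$N^{c/2}\leq L\leq N$. On a progression, the terms of $P(m)/N$ of degree greater
than $\nu$ are constant modulo one. The remaining terms form a polynomial of
degree $\nu$ in $l$, whose leading coefficient $\rho=p_\nu w^\nu/N$ has
denominator $q$ with
$$
N^{1/(2D^6)}\leq q\leq N .
$$
Let $\Sigma$ be the sum over the progression. Weyl's differencing inequality
\cite[Proposition 8.2]{IK} states that
\begin{equation}\label{weyl}
\Big(\frac{|\Sigma|}{2L}\Big)^{2^{\nu-1}}\leq
L^{-\nu}\sum_{|l_1|,\dots,|l_{\nu-1}|<L}
\min\big(L,\|\rho\,\nu!\,l_1\cdots l_{\nu-1}\|^{-1}\big).
\end{equation}
The terms with some $l_j=0$ contribute at most $\nu2^\nu/L$. In the others,
$y=\nu!\,|l_1\cdots l_{\nu-1}|$ is at most $Y=\nu!\,L^{\nu-1}$. Here
$q\leq Y\leq N^{2D}$, the first inequality because $\nu\to\infty$. Each $y$
occurs at most $(2\tau(y))^\nu$ times, where $\tau$ is the divisor function. By
the maximal order of $\tau$, this is at most $N^{O(D^2/\log\log N)}$. Also
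$$
\sum_{y\leq Y}\min(L,\|\rho y\|^{-1})\ll\frac Yq(L+q\log q).
$$
Since $D^8=o(\log\log N)$, the right side of \eqref{weyl} is at most
$$
N^{O(D^2/\log\log N)}\Big(\frac1q+\frac1L\Big)\leq N^{-1/(4D^6)} .
$$
Finally $2^DD^6=o(\log N)$, and so $\Sigma=o(L)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Reduction}
The Fourier series of $f$ converges absolutely and each $T_N(k,n)$ is unitary.
It is therefore enough to show, for fixed $(k,n)\neq(0,0)$, that
\begin{equation}\label{goal}
\langle T_N(k,n)\psi,\psi\rangle\to0
\end{equation}
uniformly over unit vectors satisfying \eqref{quasi}. The steps are these:
\begin{enumerate}
\item Choose $K$ times so that, for most $\theta$, a kick much stronger than all
earlier ones occurs between each time and the next.
\item Vary this kick while keeping the others fixed, and deduce that the matrix
of commutators has a small fourth moment.
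\item Apply the two lemmas of section~\ref{sec:averaging}.
\end{enumerate}

Fix an integer $K\geq4$. Implied constants may now depend on
$K,\delta,k,n,\alpha$ and $M$. Take an integer $\Lambda>CK^2$, with $C$ as in
\eqref{dioph}. Define $\kappa>0$ by $K\sqrt{\Lambda^K\kappa}=\delta/10$, and
put
$$
t_i=\Lambda^i\lfloor\kappa\log^2N\rfloor\qquad(1\leq i\leq K).
$$
Let
$$
G=\Big\{\theta\in\T:\ \theta_s>\frac1{K^2t_i}\
\text{ for all }1\leq i\leq K,\ 0\leq s<t_i\Big\}.
$$
The complement of $G$ has measure at most $1/K$. By the choice of $\kappa$,
\begin{equation}\label{resolved}
m(\theta_s)\leq N^{\delta/10}\qquad(\theta\in G,\ 0\leq s<t_K).
\end{equation}

\subsection{Isolating one kick}
For $m\geq3$, the set on which $m(\theta)=m$ is the interval
$$
I_m=\big(\log^{-2}(m+1),\ \log^{-2}m\big],\qquad
|I_m|=\int_m^{m+1}\frac{2\,dz}{z\log^3z}.
$$

\begin{lem}\label{lem:cells}
There is $c\in(0,1)$ with the following property. Let $R=\lfloor N^c\rfloor$
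and $2\leq i\leq K$. Apart from a set of measure $o(1)$, $G$ is a disjoint union
of intervals, called \emph{$i$-cells}. To each $i$-cell $J$ belong a time $r$
with $t_{i-1}\leq r<t_i$ and a set $\mathcal M$ of $R$ consecutive integers,
such that:
\begin{enumerate}
\item $\theta\mapsto\theta_r$ maps $J$ onto $\bigcup_{m\in\mathcal M}I_m$, and
$|I_m|=(1+o(1))|J|/R$ for $m\in\mathcal M$;
\item $M=S(m)^d$ on $I_m$ for all $m\in\mathcal M$, with one and the same
$d\in\{D-1,D\}$;
\item $M(\theta_s)$ is constant on $J$ for every $0\leq s<t_i$ other than $r$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\theta\in G$, let $r$ be the time $s<t_i$ at which $\theta_s$ is least. By
\eqref{dioph}, $\theta_r\leq C/t_i$. For $s<t_{i-1}$ we have
$\theta_s>\Lambda/(K^2t_i)>C/t_i$, and so $r\geq t_{i-1}$.

For $s<t_i$, $s\neq r$, \eqref{dioph} also gives
$\theta_s\geq\theta_r+1/(Ct_i)$. By convexity of $z^{-1/2}$,
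$$
\theta_r^{-1/2}-\theta_s^{-1/2}\geq
\big(C^{-1/2}-(C+C^{-1})^{-1/2}\big)\sqrt{t_i}\geq3c\log N
$$
for a suitable constant $c\in(0,1)$. Hence
\begin{equation}\label{separation}
m(\theta_s)\leq2N^{-3c}m(\theta_r).
\end{equation}
In particular $N^{3c}\leq m(\theta_r)\leq N$. For large $N$ it follows that
$M(\theta_r)$ is given by \eqref{drive}, with exponent $D-1$ or $D$.

For $X$ a power of two, let $G(r,X)$ be the set of $\theta\in G$ with minimum at
time $r$ and $X\leq m(\theta_r)<2X$. There are $O(\log^3N)$ nonempty sets of
this kind. As $\theta$ varies, the order of the points $\theta_s$ changes only
when one of them crosses $0$. So each $G(r,X)$ is a union of $O(\log^2N)$
intervals.

Cut these intervals wherever some $M(\theta_s)$ with $s<t_i$, $s\neq r$ jumps,
and wherever $d(m(\theta_r))$ jumps. By \eqref{separation} we obtain
$O(XN^{-3c}\log^2N)$ intervals. From each of them take as many consecutive
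cells as will fit, a cell corresponding to $R$ whole intervals $I_m$. What is
left over has length $O(R/X)$. The total length left over, for all $r$ and $X$,
is $O(N^{-2c}\log^5N)$. Within one cell the lengths $|I_m|$ agree up to a factor
$1+O(R/X)=1+o(1)$.
\end{proof}

\subsection{The fourth moment}
Assume that $n\neq0$, and set
$$
n^{(i)}=n^{(i)}(\theta)=nM_{t_i}(\theta),\qquad
Z(\theta)=\Big(e\big(\omega(n^{(i)},n^{(j)})/N\big)\Big)_{1\leq i,j\leq K}.
$$
All the vectors $n^{(i)}$ have the same content as $n$.

Consider an $i$-cell. The vectors $n^{(j)}$ with $j<i$ are constant on it.
Writing $m=m(\theta_r)$, we have $n^{(i)}=nB\,S(m)^dB'$ with constant matrices
$B,B'\in SL(2,\Z)$. Thus for any nonzero $w\in\Z^2$,
\begin{equation}\label{poly}
\omega(n^{(i)},w)=uS(m)^dv,\qquad\cont(u)=\cont(n),\quad\cont(v)=\cont(w),
\end{equation}
where $u=nB$ and $v=B'(w_2,-w_1)^{\mathsf T}$.

\begin{prop}\label{prop:fourth}
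As $N\to\infty$,
$$
\frac1{K^4}\int_G\tr Z(\theta)^4\,d\theta\leq\frac6K+o(1).
$$
\end{prop}

\begin{proof}
We first show that, for $j\neq l$, the set
$$
E_{jl}=\big\{\theta\in G:\
\gcd\big(\omega(n^{(j)},n^{(l)}),N\big)\geq N^{1-1/(4D)}\big\}
$$
has measure $o(1)$. By symmetry assume $j>l$. On a $j$-cell, apply
\eqref{poly} with $w=n^{(l)}$. By Lemma~\ref{lem:cheb}, the polynomial
$\omega(n^{(j)},n^{(l)})$ satisfies the hypothesis of Lemma~\ref{lem:gcd} with
$g=\cont(n)^2$. So $E_{jl}$ occupies a proportion $O(1/D)$ of each $j$-cell,
which proves the claim.

Now $\tr Z^4$ is the sum over all $(i,j,i',l)$ of
\begin{equation}\label{cycle}
e\Big(\frac{\omega(n^{(i)},n^{(j)}-n^{(l)})
-\omega(n^{(i')},n^{(j)}-n^{(l)})}N\Big).
\end{equation}
At most $6K^3$ quadruples have a repeated index. It remains to show that for
distinct indices the integral of \eqref{cycle} over $G$ is $o(1)$. The term
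\eqref{cycle} equals $Z_{ij}Z_{ji'}Z_{i'l}Z_{li}$, so after a cyclic permutation
we may assume that $i$ is the largest index.

On an $i$-cell $J$, both $w=n^{(j)}-n^{(l)}$ and $\omega(n^{(i')},w)$ are
constant. Moreover $J$ is either contained in $E_{jl}$ or disjoint from it, and
the cells of the first kind have total length $o(1)$. Let $J$ be of the second
kind. Then $\omega(w,n^{(l)})=\omega(n^{(j)},n^{(l)})$ is nonzero, so $w\neq0$,
and $\cont(w)$ divides this number. By \eqref{poly} and Lemma~\ref{lem:cheb},
$\omega(n^{(i)},w)$ is a polynomial in $m$ whose coefficients satisfy
$$
\gcd(p_d,p_{d-1},p_{d-2},N)\leq2^D\cont(n)\,N^{1-1/(4D)}\leq N^{1-1/(5D)} .
$$
Lemma~\ref{lem:weyl} and Lemma~\ref{lem:cells}(1) show that the integral of
\eqref{cycle} over $J$ is $o(|J|)$, uniformly in $J$. Summing over the cells
completes the proof.
\end{proof}

\subsection{Conclusion}
By \eqref{resolved}, $G$ is a union of $O(N^{\delta/10}\log^2N)$ intervals on
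each of which all the $M(\theta_s)$, $s<t_K$, are constant. Remove from each
interval the points within $|k_1|/N$ of its ends, and call the remaining set
$G'$. Its complement has measure at most $1/K+o(1)$. If $Q/N\in G'$, the orbits
of $Q/N$ and $(Q+k_1)/N$ meet the same matrices up to time $t_K$.

Suppose first that $n\neq0$, and form the average
$$
\mathcal A=\frac1K\sum_{i=1}^K\UU^{-t_i}T_N(k,n)\,\UU^{t_i}.
$$
By \eqref{quasi},
$\langle T_N(k,n)\psi,\psi\rangle
=\langle\mathcal A\psi,\psi\rangle+O(t_KN^{-\delta})$.
By \eqref{heis}, $(\mathcal A\psi)(Q)=\mathcal A(Q)\psi(Q+k_1)$ for operators
$\mathcal A(Q)$ of norm at most one, and for $Q/N\in G'$,
$$
\mathcal A(Q)=\frac{\zeta(Q)}K\sum_{i=1}^Ke(t_i\gamma_N)\,
T_N\big(n^{(i)}(Q/N)\big).
$$
Let $h=K^{-4}\tr Z^4$ on $G'$ and $h=1$ elsewhere. Then \eqref{comm} and
Lemma~\ref{lem:comm} give $\|\mathcal A(Q)\|^8\leq h(Q/N)$ for every $Q$. By the
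inequalities of Cauchy--Schwarz and H\"older,
$$
|\langle\mathcal A\psi,\psi\rangle|^8
\leq\Big(\sum_Q\|\mathcal A(Q)\|^2\|\psi(Q)\|^2\Big)^4
\leq\sum_Qh(Q/N)\|\psi(Q)\|^2 .
$$
For large $N$ the function $h$ has at most $N^{\delta/4}$ steps. By
Lemma~\ref{lem:base} and Proposition~\ref{prop:fourth}, the last sum is at most
$7/K+o(1)$. Since $K$ is arbitrary, \eqref{goal} follows.

Now suppose that $n=0$ and $k\neq0$. By \eqref{heis} with $t=1$, the vector
$$
\big(\UU^{-1}T_N(k,0)\,\UU-e(\gamma_N)T_N(k,0)\big)\psi
$$
vanishes at every $Q$ with $Q/N\in G'$. Its norm is at most $2$. Applying
Lemma~\ref{lem:base} to the indicator function of the complement of $G'$, we get
$$
|1-e(\gamma_N)|\,|\langle T_N(k,0)\psi,\psi\rangle|\leq2K^{-1/2}+o(1).
$$
Since $\gamma_N\to k_1\beta+k_2\alpha\notin\Z$, this gives \eqref{goal} again.
Theorem~\ref{thm:main} is proved.\qed

\section{Discussion}

\subsection{Comparison with the cat map}
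For a single matrix $A$, the commutators in Lemma~\ref{lem:comm} are the numbers
$e(\omega(nA^t,n)/N)$. There are $N$ for which $A$ has order $O(\log N)$ modulo
$N$, and these are the values at which the scars of \cite{FNdB} appear. Hecke
operators supply additional symmetries to average over \cite{KR00}, at the price
of restricting the eigenfunctions. In our system the long products $B,B'$ may
also satisfy unexpected congruences modulo $N$. The point of
Lemma~\ref{lem:cheb} is that no such congruence matters: we use only that these
matrices have determinant one.

\subsection{The role of the singularity}
The intervals $I_m$ eventually become shorter than $1/N$, and one might suspect
that sampling them introduces noise which is responsible for the theorem. By
\eqref{resolved} this is not so. Fix any $\epsilon>0$, and take
$\delta\leq\epsilon$. The proof is unchanged if $U_N(M(Q/N))$ is replaced by an
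arbitrary unitary operator whenever $m(Q/N)>N^{\epsilon}$. Each of the remaining
intervals contains $N^{1-\epsilon-o(1)}$ or more of the points $Q/N$.

The singularity is used in two other ways. The rapid growth of $m(\theta)$
allows one kick to vary while the others stay fixed. The growth of $d(m)$
gives cancellation in Lemma~\ref{lem:weyl} however small $c$ is, which is needed
because $c\to0$ as $K\to\infty$.

\subsection{Open questions}
It is natural to expect QUE already for a drive taking just two noncommuting
hyperbolic values on two intervals. Our method does not reach this case. One may
also ask whether the matrix elements of $\UU$ have the Gaussian fluctuations
predicted for generic systems \cite{FP,EFKAMM}, as opposed to the arithmetic law
proposed in \cite{KR05} for the cat map.

\end{document}
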